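\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ggam}{\gamma\gamma}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf CP ODD HIGGS--PHOTON INTERACTION AT PHOTON COLLIDERS
WITHOUT LINEAR POLARIZATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the CP phase $\delta$ of the $H\ggam$ coupling of the
125~GeV Higgs boson can be measured with circularly polarized photons
alone. Interference with the continuum makes the helicity asymmetry
depend on the decay channel at first order in $\delta$, and this
effect survives integration over the narrow resonance. Differences
between channels depend neither on the luminosity spectrum nor on the
absorptive part of the coupling. We reduce the analyzing powers of the
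$WW^*$ and $ZZ^*$ channels to one-dimensional integrals of elementary
functions, with values $+2.2\%$ and $-1.5\%$. Unlike the fermion
channels, these do not involve the Yukawa phase of the final state.
At the X-ray Compton collider XCC the $WW^*$ analyzing power is about
500 times the upper bound on that of linear polarization. Counting
estimates for $1.1\cdot10^6$ Higgs bosons give an error on $\delta$ of
0.06 with an ideal detector, and about 0.2 from two channels with
published background counts.
\end{abstract}

\section{Introduction}

Ginzburg and Ivanov \cite{GI} described the CP odd $H\ggam$ vertex by
a complex coupling and constructed two asymmetries linear in it. The
asymmetry $T_-$ requires reversal of the photon helicities, and
$T_\psi$ requires two linearly polarized beams. They concluded that
both kinds of polarization are needed to determine the coupling; see
also \cite{GG,GT}. A coupling induced by heavy particles enters only
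$T_\psi$. For this reason the Snowmass study \cite{Snow13} set the
helicity asymmetry aside. Its photon collider projection, an error of
0.06 on the CP odd fraction $f_{CP}=\sin^2\delta$, rests on linear
polarization. The HL-LHC projection is about 0.5, and the stated target
is $10^{-2}$ \cite{Snow21}.

Below we show that linear polarization can be dispensed with. The
usual expression for $T_-$ omits the interference with the continuum,
which for the observed Higgs boson is as large as the term that is
kept. Once it is included, the information carried by $T_\psi$ appears
in the \emph{differences} between the helicity asymmetries of
different decay channels.

Resonance--continuum interference is an established tool. Its
sensitivity to phases was studied for heavy Higgs bosons in $WW$, $ZZ$
and $t\bar t$ production \cite{MTZ,NZK,ACHL}. Closest to our work are
Refs.~\cite{ELP,GKRS} on CP asymmetries in $\ggam\to f\bar f$. Our
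fermion formula is the narrow-width limit of their results. Fermion
channels, however, give only the difference between $\delta$ and a
Yukawa phase. Dixon and Sofianatos \cite{DS} calculated the CP even
interference in $\ggam\to H\to b\bar b$ and left open the $WW^*$ cut
of the $H\ggam$ amplitude. Rates for $\ggam\to H\to WW^*$ were studied
numerically in \cite{GI97,Boos}. To our knowledge the helicity
asymmetry below the $WW$ threshold, which is our main result, has not
been calculated before.

The question is a practical one for the XCC design \cite{XCC,QBS},
whose parameters are as follows.
\begin{itemize}
\item Electrons of energy $E=62.8$ GeV and polarization $P_e=0.9$
scatter X-ray laser photons of energy $\omega_0\approx1$ keV, so that
$x=4E\omega_0/m_e^2\approx1000$.
\item The expected sample is $N_H=1.1\cdot10^6$ Higgs bosons.
\item The assumed detector covers $|\cos\theta|<0.95$.
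\end{itemize}

Such a source gives almost no linear polarization. Let $y$ be the
energy fraction of the scattered photon and $z=y/[x(1-y)]\le1$. Let
$P_t$ and $P_c$ be the linear and circular polarizations of the laser.
In linear Compton scattering, averaged over azimuth, the degree of
linear polarization is \cite{GKST}
\[
\ell=\frac{2z^2P_t}{c_0-P_eP_c\,c_1},\qquad
c_0=\frac1{1-y}+1-y-4z(1-z),
\]
where $|c_1|\le c_0$ by positivity of the cross section. Since
$4z(1-z)\le1$, we have $c_0\ge y/(1-y)=zx$. Maximizing over
$P_t^2+P_c^2\le1$ gives
\be
\ell\le\frac{2}{x\sqrt{1-P_e^2}}=4.6\cdot10^{-3}. \label{lbound}
\ee
The production rate is proportional to
$1+\lambda_1\lambda_2+\ell_1\ell_2\cos(2\psi-2\delta)$, where
$\lambda_i$ are the mean helicities and $\psi$ is the angle between
the polarization planes. Its slope in $\delta$ is therefore at most
$4.2\cdot10^{-5}$, which is unobservable with $10^6$ events.
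Converting the polarization in a further laser pulse \cite{KS} is not
part of this design.

In the numerical work we use $M_H=125$ GeV, $\Gamma_H=4.1$ MeV,
$M_W=80.37$ GeV, $M_Z=91.19$ GeV, $v=246$ GeV and Standard Model (SM)
branching ratios $B_X$. The moduli of all couplings are taken at their
SM values, and the $HWW$ and $HZZ$ vertices have the SM form.

\section{Dispersive and absorptive couplings. Parameterization}

We work in the $\ggam$ center-of-mass frame. The photons have momenta
$k_{1,2}$, a common helicity $\lambda=\pm1$, and transverse
polarization vectors with $\varepsilon_2=\varepsilon_1^*$. Reversal of
$\lambda$ conjugates these vectors. We denote the amplitude of
$\ggam\to H$ by $a_\lambda$. In the notation of \cite{GI},
$a_\lambda\propto G_\gamma+\lambda\tilde G_\gamma$.

Any two complex numbers $a_\pm$ can be written as
\be
a_\lambda=a\,e^{i\lambda\delta}+i{\cal A}_\lambda,\qquad
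a\ \mbox{real},\qquad {\cal A}_-={\cal A}_+^*. \label{param}
\ee
By CPT invariance, the two terms are the matrix elements of the
Hermitian and anti-Hermitian parts of the $T$ matrix. The Hermitian
operators $HF^{\mu\nu}F_{\mu\nu}$ and $HF^{\mu\nu}\tilde F_{\mu\nu}$
contribute only to the first term, and the ratio of their coefficients
is $\pm\tan\delta$. Because of the explicit factor $i$ in the vertex
of \cite{GI}, this case corresponds there to
$\tilde G_\gamma=iG_\gamma\tan\delta$. In the SM
\be
\delta=0,\qquad a=\frac{\alpha M_H^2}{4\pi v}\,F,\qquad F\approx-6.5 .
\ee

Let $d$ be the amplitude of Higgs decay into a given final state, and
$C_\lambda$ the continuum amplitude for $\ggam$ to produce the same
state. For a set $X$ of final states we define
\be
K_\lambda(X)=\int_Xd\Phi\;C_\lambda d^*,\qquad
\int_Xd\Phi\,|d|^2=2M_H\Gamma_HB_X , \label{K}
\ee
where $d\Phi$ includes the sum over spins and colors. Unitarity gives
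\be
{\cal A}_\lambda=\tfrac12K_\lambda({\rm all}). \label{unit}
\ee
The ratio $T_-/T_+$ of \cite{GI}, for fully polarized beams and to
first order in ${\cal A}/a$, is
\be
A_0\equiv\frac{|a_+|^2-|a_-|^2}{|a_+|^2+|a_-|^2}
=-\frac2a\,\im\!\left({\cal A}_+e^{-i\delta}\right). \label{A0}
\ee
It vanishes without an absorptive part. This is the origin of the
usual conclusion about circular polarization.

\section{\boldmath Process $\ggam\to H\to X$}

The full amplitude is
$C_\lambda-a_\lambda d/(s-M_H^2+iM_H\Gamma_H)$. Squaring it and using
(\ref{K}), we obtain near the resonance
\be
\sigma_\lambda(X)=\sigma_\lambda^{\rm cont}(X)+
\frac{M_H\Gamma_H|a_\lambda|^2/s}{(s-M_H^2)^2+M_H^2\Gamma_H^2}
\left[B_X+\im\frac{K_\lambda}{a_\lambda}
-\frac{s-M_H^2}{M_H\Gamma_H}\,\re\frac{K_\lambda}{a_\lambda}\right].
\label{sigma}
\ee
We consider sets $X$ defined without reference to spins or to the
signs of charges, and invariant under the reflections that preserve
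the beam axis.

{\bf Two exact relations} hold at every $s$. First, if CP is
conserved, $\sigma_+(X)=\sigma_-(X)$. Hence no CP conserving radiative
correction can imitate the effect considered below.

Second, CPT equates the forward elastic amplitudes for the helicities
$++$ and $--$. The optical theorem then gives
\be
\sigma_+({\rm all})=\sigma_-({\rm all}) \label{cpt}
\ee
whether or not CP is conserved. This is the analogue of the CPT
relation among partial decay rates \cite{Wolf}. It shows that $A_0$
is not the asymmetry of the inclusive event rate, and that the term
$\im(K_\lambda/a_\lambda)$ must be kept whenever $A_0$ is.

{\bf Helicity asymmetries.} At tree level $C_\lambda$ and $d$ have no
absorptive phases, and CPT gives $K_-=K_+^*$. We write
\be
K_\lambda(X)=a\,B_X\,\kappa_X\,e^{i\lambda\phi_X},\qquad
\kappa_Xe^{i\phi_X}=\frac{2M_H\Gamma_H}{a}
\left\la\frac{C_+}{d}\right\ra_X , \label{kappa}
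\ee
where the average is taken with the weight $|d|^2$. The phase $\phi_X$
vanishes if the decay conserves CP. We call the real number $\kappa_X$
the analyzing power of the channel.

To first order in $\kappa_X$ and ${\cal A}/a$,
\[
\im\frac{K_\lambda}{a_\lambda}=-\lambda B_X\kappa_X\sin(\delta-\phi_X),
\qquad
\re\frac{K_\lambda}{a_\lambda}=B_X\kappa_X\cos(\delta-\phi_X).
\]
The last term of (\ref{sigma}) is thus even in $\lambda$, as is the
continuum. The part odd in $\lambda$ has exactly the Breit--Wigner
shape, so the luminosity spectrum cancels in the asymmetry. For the
numbers $S_\pm(X)$ of events above the continuum we find
\be
A_X\equiv\frac{S_+(X)-S_-(X)}{S_+(X)+S_-(X)}
=A_0-\kappa_X\sin(\delta-\phi_X). \label{AX}
\ee
Equations (\ref{unit}) and (\ref{A0}) give
\be
A_0=\sum_YB_Y\kappa_Y\sin(\delta-\phi_Y), \label{A0sum}
\ee
so that $\sum_XB_XA_X=0$, in agreement with (\ref{cpt}).

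For two channels with CP conserving decays,
\be
A_X-A_{X'}=(\kappa_{X'}-\kappa_X)\sin\delta . \label{diff}
\ee
This relation does not use (\ref{unit}). It holds for an arbitrary
small absorptive part, including one due to unknown light particles.
Its left side is half the logarithm of the double ratio
$S_+(X)S_-(X')/[S_-(X)S_+(X')]$. The relative luminosity of the two
runs, the branching ratios and any helicity independent efficiencies
cancel in this ratio.

For partially polarized beams all asymmetries are multiplied by
$(\lambda_1+\lambda_2)/(1+\lambda_1\lambda_2)$. This factor is 0.994
for $\lambda_i=0.9$, and we set it to unity.

{\bf Fermion pairs.} For equal photon helicities the fermions also
have a common helicity $\sigma=\pm1$. With $\beta$ their velocity, the
amplitudes are \cite{ELP}
\[
C_\lambda=e^2Q_f^2\,\frac{4m_f}{\sqrt s}\,
\frac{\lambda+\sigma\beta}{1-\beta^2\cos^2\theta},\qquad
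d=\frac{m_f\sqrt s}{v}\,\sigma\beta
\]
for a scalar Yukawa coupling. We fix the relative sign so that
(\ref{unit}) reproduces the imaginary part of the fermion loop.
Equation (\ref{kappa}) gives
\be
\kappa_f=-4\kappa_0Q_f^2
\left\la\frac1{1-\beta^2\cos^2\theta}\right\ra,\qquad
\kappa_0=\frac{32\pi^2v^2\Gamma_H}{|F|M_H^3}=6.2\cdot10^{-3}.
\label{kf}
\ee
The average equals 1.93 for $|\cos\theta|<0.95$.

For $m_f\ll M_H$ only $\sigma=\lambda$ interferes, and $\phi_f$ is the
CP phase of the Yukawa coupling. A common shift of $\delta$ and all
the $\phi_f$ leaves every difference of fermion asymmetries unchanged.
To obtain $\delta$ itself one needs a bosonic channel.

\section{\boldmath Processes $\ggam\to WW^*$ and $\ggam\to ZZ^*$}

Below threshold one must use the complete amplitude for $\ggam\to4f$,
with photons attached to the fermions as well as to the vector boson.
General helicity amplitudes for this process are given in \cite{BDR}.
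We derive a form suited to analytic integration, using the known fact
that propagation in a self-dual field reduces to that of a scalar
\cite{BCCL}.

A boson $V=W,Z$ of mass $M$ connects two massless chiral currents with
couplings $g$ and $g'$. The outgoing pairs have momenta $p,q$ and
$p',q'$. We put $P=p+q$ and $P'=p'+q'$. The unprimed pair has charges
$Q_p,Q_q$ and total charge $Q=Q_p+Q_q$, so that $Q^2=1$ for $W$ and
$Q=0$ for $Z$. We write $\hat p=p_\mu\gamma^\mu$ and
\[
w_i(p)=\frac{\varepsilon_i\cdot p}{k_i\cdot p}.
\]

{\bf Helicity amplitudes.} We treat the photons as an external field
$A=\sum_i\varepsilon_ie^{-ik_ix}$ and keep the term bilinear in
$\varepsilon_1,\varepsilon_2$. For equal helicities $F_{\mu\nu}$ has a
definite duality. Therefore $F_{\mu\nu}\gamma^\mu\gamma^\nu$
annihilates the spinors of one chirality, which we denote by angle
brackets. Each current contains one such spinor. We label the momenta
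so that the free currents are $j_0^\mu=\la p|\gamma^\mu|q]$ and
$j_0'^\mu=\la p'|\gamma^\mu|q']$.

Let $\Pi=-i\partial-eQ_jA$, where $Q_j$ is the charge of the outgoing
wave on which $\Pi$ acts, and define
\be
\varphi_p=\exp\Big[ipx-eQ_p\sum_iw_i(p)e^{-ik_ix}\Big].
\ee
Then $\Pi\varphi_p=\pi\varphi_p$, with
\[
\pi=p-eQ_p\sum_i\big[\varepsilon_i-w_i(p)k_i\big]e^{-ik_ix}.
\]
The matrix $\hat\varepsilon_i-w_i(p)\hat k_i$ is proportional to
$[\hat k_i\hat\varepsilon_i,\hat p]$. Both factors in this commutator
annihilate $|p\ra$, so $\hat\pi|p\ra=0$. Thus $\varphi_p|p\ra$ solves
the Weyl equation. Applying $\hat\Pi$ again gives $\Pi^2\varphi_p=0$,
and likewise $\Pi^2\varphi_q=0$.

It follows that $\hat\Pi\varphi_q|p\ra/\la qp\ra$ also solves the Weyl
equation. It reduces to $|q]e^{iqx}$ at $A=0$, so it is the wave
function of the second fermion. Using $\hat\pi|p\ra=0$ once more, we
obtain the current
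\be
j^\mu=\eta^{\mu\nu}\Pi_\nu\Phi,\qquad \Phi=\varphi_p\varphi_q,\qquad
\eta^{\mu\nu}=\frac{\la p|\gamma^\mu\gamma^\nu|p\ra}{\la qp\ra}.
\label{current}
\ee
The current $j'$ is built from the primed quantities in the same way.
The antisymmetric tensors $\eta$ and $\eta'$ have duality opposite to
that of $F$. Hence $\eta^{\mu\nu}F_{\mu\nu}=0$, and $\eta$ commutes
with $F$ as a matrix. The same holds for $\eta'$.

In the unitary gauge the wave operator of the vector boson is
\[
{\cal O}_{\mu\nu}=(M^2-\Pi^2)g_{\mu\nu}+\Pi_\mu\Pi_\nu-2[\Pi_\mu,\Pi_\nu].
\]
Apply it to $\eta\Pi\chi$, with $\chi$ a scalar. The second term gives
zero, because $\eta^{\mu\nu}F_{\mu\nu}=0$. In the third term $\eta$
can be moved to the left. The free Maxwell equation implies
$[\Pi_\mu,\Pi^2]=2[\Pi_\mu,\Pi^\nu]\Pi_\nu$, and therefore
\be
{\cal O}\,\eta\Pi\chi=\eta\Pi\,(M^2-\Pi^2)\chi . \label{inter}
\ee

The continuum amplitude is $C=-gg'\int j'\cdot{\cal O}^{-1}j$, with
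the momentum delta function removed. We use (\ref{inter}) with
$\chi=(M^2-\Pi^2)^{-1}\Phi$ and integrate by parts. The symmetric part
of $\eta'_{\mu\nu}\eta^{\mu\rho}$ is
$\frac14(\eta\cdot\eta')\delta_\nu^\rho$, where
$\eta\cdot\eta'=\eta^{\mu\nu}\eta'_{\mu\nu}$. Its antisymmetric part
has the duality of $\eta$ and drops out against $[\Pi^\nu,\Pi_\rho]$.
Thus
\be
C=gg'\,\frac{\eta\cdot\eta'}4
\left[M^2\!\int\Phi'\,\frac1{M^2-\Pi^2}\,\Phi-\int\Phi'\Phi\right].
\label{C}
\ee
The Higgs decay amplitude is
\be
d=\frac{2M^2}{v}\,\frac{gg'\,j_0\cdot j_0'}{(M^2-P^2)(M^2-P'^2)}.
\label{d}
\ee
The Fierz identity gives
\be
\rho\equiv\frac{\eta\cdot\eta'}{4\,j_0\cdot j_0'}
=\frac{\la pp'\ra}{\la p|\hat P\hat P'|p'\ra},\qquad
|j_0\cdot j_0'|^2=4\Omega,\qquad \Omega=4(p\cdot p')(q\cdot q').
\label{rho}
\ee

{\bf One boson on shell.} To leading order in $\Gamma_V/M$, the
integrals (\ref{K}) are saturated by the pole of one boson. We take it
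to be $P'^2=M^2$. Diagrams without this pole, including the additional
ones for identical flavors, do not contribute at this order.

At the pole the bracket in (\ref{C}) becomes
$M^2(M^2-P'^2)^{-1}\int\Phi\Psi$. Here $\Psi$ is the solution of
$(\Pi^2-M^2)\Psi=0$ with charge $-Q$:
\[
\Psi=e^{iP'x}\Big[1+eQ\sum_iw_i(P')e^{-ik_ix}
+e^2Q^2c\,e^{-i(k_1+k_2)x}\Big].
\]
The second-order terms of this equation require
\[
(P^2-M^2)\,c+(s+M^2-P^2)\,w_1(P')w_2(P')-2=0 .
\]
For any momentum $l$, with transverse component $l_\perp$,
\be
w_1(l)w_2(l)=\frac2s\,\frac{l_\perp^2}{l^2+l_\perp^2}. \label{ww}
\ee
Since $P'_\perp=-P_\perp$, we find
\[
c=w_1(P')w_2(P')-\frac{2M^2}{(M^2-P^2)(M^2+P_\perp^2)}.
\]
Dividing (\ref{C}) by (\ref{d}) now gives
\be
\frac Cd=-e^2v\,\rho\,h,\qquad
h=\frac{Q^2M^2}{M^2+P_\perp^2}-\frac{M^2-P^2}{2}\,{\cal E}_1{\cal E}_2,
\label{ratio}
\ee
where ${\cal E}_i=Q_pw_i(p)+Q_qw_i(q)-Qw_i(P')$. This fully
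differential ratio can be folded with any acceptance. Below we
integrate it over the whole phase space.

{\bf Angular averages.} We set $s=M_H^2$ and introduce
\be
r=\frac{M^2}{M_H^2},\quad u=\frac{P^2}{M_H^2},\quad
b=\sqrt{(1-r-u)^2-4ru},\quad \sinh Y=\frac{b}{2\sqrt u}.
\ee
Here $Y$ is the rapidity of the off-shell pair in the Higgs rest
frame. The weight $|d|^2d\Phi$ is proportional to
$\Omega\,b\,du/(r-u)^2$, times the isotropic measures for the two pair
decays and for the beam direction.

The function $h$ does not depend on the decay angles of the on-shell
boson, so we average over these first. From (\ref{rho}),
\[
\rho\,\Omega=\frac{2(p\cdot p')\,\la p|\hat p'\hat P'\hat q|p]}{P^2M^2}.
\]
The average of $p'^\mu p'^\nu$ is
$\frac13P'^\mu P'^\nu-\frac1{12}M^2g^{\mu\nu}$. Hence
\be
\rho\,\Omega\to\tfrac23\,p\cdot P',\qquad
\Omega\to\tfrac16\left[4(p\cdot P')(q\cdot P')+M^2P^2\right].
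\ee

Adding the charge conjugate final state is equivalent to interchanging
$p$ and $q$ in $h$. We may therefore replace $p\cdot P'$ by
$P\cdot P'/2$ in the first weight, which becomes isotropic in the
decay of the off-shell pair. After averaging the second weight over
this decay, we have
\be
\rho\,\Omega\to\frac{M_H^2}{6}(1-r-u),\qquad
\Omega\to\frac{M_H^4}{36}(b^2+12ru). \label{weights}
\ee

It remains to average $h$ isotropically. Define
$U_i(p)=w_i(p)-w_i(P')$ and $D_i=w_i(p)-w_i(q)$. Then
\be
{\cal E}_1{\cal E}_2=Q\left[Q_pU_1(p)U_2(p)+Q_qU_1(q)U_2(q)\right]
-Q_pQ_qD_1D_2 . \label{split}
\ee

For the first term of (\ref{split}), note that the decay average of
$w_i(p)$ is $w_i(P)$. This is seen in the rest frame of $P$, in the
gauge $\varepsilon_i\cdot P=0$. Also $w_1(p)w_2(p)=2/s$ by (\ref{ww}).
Hence
\begin{align*}
U_1(p)U_2(p)&\to U_1(P)U_2(P)+\frac2s-w_1(P)w_2(P)\\
&=\frac{2P_\perp^2}{(P^2+P_\perp^2)(M^2+P_\perp^2)}
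+\frac{2P^2}{s\,(P^2+P_\perp^2)} ,
\end{align*}
and the same holds for $q$. The terms of $h$ proportional to $Q^2$
then combine into
\[
Q^2(1-r+u)\,\frac{P^2}{P^2+P_\perp^2}.
\]
The average of this expression over the beam direction is $4Q^2uY/b$.

For the second term of (\ref{split}), let ${\bf n}$, ${\bf n}_p$,
${\bf n}_q$ be the directions of ${\bf k}_1$, ${\bf p}$, ${\bf q}$.
The imaginary part of $w_1(p)w_2(q)$ is odd under reflection of
${\bf n}$ in the plane of the pair, and averages to zero. The real
part gives
\[
\frac s2\,w_1(p)w_2(q)\to\int\frac{d^2{\bf n}}{4\pi}\,
\frac{{\bf n}_p\!\cdot{\bf n}_q-({\bf n}\cdot{\bf n}_p)({\bf n}\cdot{\bf n}_q)}
{(1-{\bf n}\cdot{\bf n}_p)(1+{\bf n}\cdot{\bf n}_q)}
=1+\ln\frac{1+{\bf n}_p\!\cdot{\bf n}_q}2 .
\]
To evaluate the integral, call the two denominators $t$ and $t'$. The
numerator is $1+{\bf n}_p\!\cdot{\bf n}_q-t-t'+tt'$. The standard soft
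photon integrals \cite{Wein}, for velocities with large Lorentz
factors $\gamma$ and $\gamma'$, give
$\ln[2\gamma\gamma'(1+{\bf n}_p\!\cdot{\bf n}_q)]
-\ln2\gamma-\ln2\gamma'+1$, which is the stated value.

Thus $D_1D_2\to-(4/s)\ln[(1+{\bf n}_p\!\cdot{\bf n}_q)/2]$. In terms
of the decay angle $\vartheta$ in the rest frame of the pair,
\[
\frac{1+{\bf n}_p\!\cdot{\bf n}_q}2
=\frac{\sin^2\vartheta\,\sinh^2Y}{\cosh^2Y-\cos^2\vartheta\,\sinh^2Y}.
\]
The average of its logarithm over $\cos\vartheta$ is
\be
J=\ln(4\sinh^2Y)-2Y\coth Y .
\ee
Collecting both terms, we obtain
\be
h\to\frac{4Q^2uY}{b}-2Q_pQ_q(r-u)J . \label{hbar}
\ee

{\bf The analyzing powers.} The average (\ref{hbar}) is real and
independent of $\lambda$, so $\phi_V=0$. Equations (\ref{kappa}),
(\ref{ratio}), (\ref{weights}) and (\ref{hbar}) give our main result:
\be
\kappa_V=\frac{6\kappa_0}{R}\left(Q^2I_1+Q_pQ_qI_2\right), \label{main}
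\ee
\[
I_1=4\!\int\! du\,\frac{(1-r-u)\,uY}{(r-u)^2},\quad
I_2=-2\!\int\! du\,\frac{(1-r-u)\,bJ}{r-u},\quad
R=\!\int\! du\,\frac{b\,(b^2+12ru)}{(r-u)^2}.
\]
The integrals run over $0<u<(1-\sqrt r)^2$.

We evaluate them by the five-point Gauss rule in $t\in(0,1)$, with
$u=(1-\sqrt r)^2(1-t^2)$. For $W$ this gives $I_1=0.080$, $I_2=0.182$
and $R=0.1816$. For $Z$ it gives $I_2=0.0457$ and $R=0.0290$. Both
values of $R$ agree with its known closed form \cite{KM}. Therefore
\be
\kappa_W=\kappa_0\,(2.65+6.0\,Q_pQ_q),\qquad
\kappa_Z=-9.4\,\kappa_0\,Q_f^2 . \label{num}
\ee
Here $Q_pQ_q=0$ for an off-shell lepton pair and $2/9$ for a quark
pair, and $Q_f$ is the fermion charge in the off-shell $Z$ decay.
Averaging over decay modes gives
\be
\kappa_W=+2.2\%,\qquad \kappa_Z=-1.5\% .
\ee

{\bf Two checks} test the signs and the normalization. First, for
$P^2\to0$ the pair becomes collinear and $\rho$ is singular, although
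the amplitude has no massless pole in $P^2$. In this limit
${\cal E}_1{\cal E}_2=2Q^2/(M^2+P_\perp^2)$, and the two terms of $h$
in (\ref{ratio}) cancel, as they must.

Second, above the $WW$ threshold we may set $u=r$ and use
$\Gamma(H\to WW)=M_H^3\,b\,(b^2+12r^2)/(16\pi v^2)$. Equations
(\ref{unit}), (\ref{weights}) and (\ref{hbar}) then give
\[
\im F=-24\pi r(1-2r)\,{\rm artanh}\sqrt{1-4r}.
\]
This is the imaginary part of the known one-loop function
$-[2+3\tau+3\tau(2-\tau)f(\tau)]$, with $\tau=4r$ \cite{DS}, at every
Higgs mass.

Below threshold the same relation gives the $WW^*$ cut left open in
\cite{DS}. Its contribution is $\im F=FB_W\kappa_W/2\approx-0.015$,
comparable with that of the $b$ quark loop and of opposite sign.

\section{Expected accuracy}

The leading-order analyzing powers are collected in Table~\ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{lcc}
\hline
Channel & Fraction of decays & $\kappa_X$, \% \\
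\hline
$WW^*$, off-shell pair $\ell\nu$ & 0.071 & $+1.6$\\
$WW^*$, off-shell pair $q\bar q'$ & 0.143 & $+2.5$\\
$ZZ^*$ & 0.026 & $-1.5$\\
$b\bar b$ & 0.551 & $-0.53$\\
$c\bar c$ & 0.028 & $-2.1$\\
$\tau^+\tau^-$ & 0.060 & $-4.8$\\
\hline
\end{tabular}
\caption{\em Analyzing powers. The fermion entries include the cut
$|\cos\theta|<0.95$; the boson entries are inclusive.}
\label{tab}
\end{table}

Suppose the luminosity is shared equally between the two helicities,
and a channel contains $S_X$ signal and $N_X$ background events in
total. The variance of $A_X$ is $\Delta_X^2=(S_X+N_X)/S_X^2$. We leave
the common term in (\ref{AX}) free, so that it also absorbs the
relative luminosity at the peak. For small $\delta$ and $\phi_f=0$, a
linear least-squares fit gives
\be
\frac1{(\Delta\delta)^2}=\sum_X\frac{(\kappa_X-\bar\kappa)^2}{\Delta_X^2},
\qquad
\bar\kappa=\frac{\sum_X\kappa_X/\Delta_X^2}{\sum_X1/\Delta_X^2}.
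\label{err}
\ee

{\bf Ideal detector.} With $N_H=1.1\cdot10^6$, full efficiency and no
background, we obtain
\be
\Delta\delta=\left\{\begin{array}{ll}
0.06,&\mbox{all channels of Table~\ref{tab}},\\
0.09,&WW^*\mbox{ and }b\bar b,\\
0.17,&WW^*\mbox{ and }ZZ^*.
\end{array}\right. \label{ideal}
\ee
The last combination requires no assumption about Yukawa phases.

{\bf With backgrounds.} Ref.~\cite{QBS} lists $3.5\cdot10^5$ signal
and $6.8\cdot10^5$ background events after its $b\bar b$ preselection.
This gives $\Delta_b=0.29\%$. It also lists $6.2\cdot10^4$ continuum
events $\ggam\to\ell\nu q\bar q'$ before selection. The corresponding
Higgs signal is about $1.0\cdot10^5$ events, so $\Delta_W=0.39\%$.

In semileptonic events the off-shell pair is leptonic or hadronic with
equal probability, so their analyzing power is $2.05\%$. These two
samples alone give $\Delta\delta\approx0.19$. This estimate neglects
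efficiency losses and reducible backgrounds in the $W$ sample. On the
other hand, it uses no kinematic rejection of the $W$ continuum and no
other channel.

\section{Scalar--pseudoscalar mixing}

Mixing in a two doublet model gives phases to the Yukawa couplings.
We use the sign convention for these phases fixed by (\ref{kappa}).
The standard $W$ and top loops give
\[
a_\lambda\propto-8.33+1.84\cos\phi_t+2.79\,i\lambda\sin\phi_t ,
\]
so that $\delta\approx-0.43\,\phi_t$ for small mixing.

The top loop has no absorptive part at $M_H=125$ GeV. It therefore
contributes to $\delta$, and reaches $A_0$ only through the small
factors $B_Y\kappa_Y$ in (\ref{A0sum}). This differs from the
treatment of the model in \cite{GI}, where the top loop was assigned
directly to $T_-$.

In Model II one has $\phi_b=\phi_\tau\equiv\phi$. Solving (\ref{AX})
for three channels gives
\be
\sin(\delta-\phi)=\frac{A_\tau-A_b}{\kappa_b-\kappa_\tau},\qquad
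\sin\delta=\frac1{\kappa_W}
\left[\frac{\kappa_\tau A_b-\kappa_bA_\tau}{\kappa_\tau-\kappa_b}-A_W\right].
\ee
With an ideal detector the errors are 0.10 and 0.12, respectively.
The $WW^*$ channel thus removes the degeneracy of the fermion channels
and determines both phases, without any analysis of final spins.

\section{Discussion}

We have replaced the single helicity asymmetry of \cite{GI} by the
channel asymmetries (\ref{AX}), and calculated their coefficients for
the subthreshold bosonic decays, Eq.~(\ref{main}). Differences between
channels give $\delta$, which previously required $T_\psi$. If the
relative luminosity is known, the same data also give $A_0$. Both real
parameters of the CP odd coupling are then accessible with circular
polarization.

At XCC the $WW^*$ analyzing power is about 500 times the largest value
that (\ref{lbound}) allows for linear polarization. Our estimates
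$\Delta\delta=0.06$ and $0.19$ correspond to $f_{CP}\approx0.003$ and
$0.04$. Both are below the photon collider projection 0.06 of
\cite{Snow13}, which refers to a different machine and a smaller
sample. The ideal value is also below the target $10^{-2}$.

These figures are counting estimates, and no detector simulation has
been performed. The analyzing powers are of leading order. We expect
finite vector boson widths to change $\kappa_W$ by roughly ten per
cent, as they do the $WW^*$ partial width. QCD corrections to
$\kappa_b$ and $\kappa_c$ may be larger, although $\kappa_b$ makes up
only a fifth of $\kappa_W-\kappa_b$. Selection cuts require a new
average of (\ref{ratio}). All these effects change the calibration of
$\delta$, but cannot produce an asymmetry if CP is conserved.

The experiment must be able to reverse both the electron and the laser
helicities. Backgrounds from $e^-\gamma$ and $e^-e^-$ collisions are
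not protected by CP, and their helicity dependence must be subtracted
separately.

A collider with strong linear polarization and the same sample would
measure $\delta$ more precisely through $T_\psi$. Electric dipole
moments give stronger indirect limits in the absence of cancellations
\cite{MPR}. We have not treated the $HZ\gamma$ coupling. The gain
established here is a direct measurement of $\delta$, linear in
$\delta$ and sensitive to its sign, in the circular polarization mode
used for Higgs production.

\end{document}
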